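\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cR}{{\cal R}}
\newcommand{\sG}{{\mathscr G}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\renewcommand{\kappa}{\varkappa}
\newcommand{\pr}{\par\noindent{\bf Proof\,:~}}
\newcommand{\epr}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Short proofs of risk bounds for the $M/G/\infty$ estimation problem and its Gaussian counterpart}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Goldenshluger's upper bound on the risk of estimating the service time distribution of the $M/G/\infty$ queue from equally spaced observations of the queue length. The original proof computes the joint moment generating function of the observations and their mixed moments up to order four. We only ask how much one extra customer can change an empirical covariance, and this requires nothing beyond second moments. The argument also supplies a factor that is missing from the original statement under coarse sampling, and we show that this factor is necessary. Finally, we give a short proof of the accompanying lower bound for Gaussian processes, with no restriction on the sampling interval.
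\end{abstract}

\noindent{\bf Short Title:} Risk bounds in the $M/G/\infty$ problem

\noindent{\bf AMS Subject Classification:} 62G05, 60K25, 62M09

\section{Introduction}
In the $M/G/\infty$ queue customers enter according to a Poisson process of rate $\lambda$, stay for independent times with distribution $G$, and then leave. An observer who cannot tell the customers apart sees no individual service time, and has to recover $G$ from aggregate data.

Two kinds of data have received most attention. For unmatched arrival and departure epochs, estimators of $G$ were developed by Brown \cite{Brown}, Blanghaps, Nov and Weiss \cite{BNW}, and Goldenshluger \cite{G18}. For observations of the queue length, Bingham and Pitts \cite{BP} and Pickands and Stine \cite{PS} used the fact that the covariance function $R$ of the queue length determines $G$, through $R'=-\lambda(1-G)$.

Goldenshluger \cite{G15} estimated $G(x_0)$ by applying a local polynomial differentiation filter to the empirical covariances. His main result, \cite[Theorem~1]{G15}, bounds the risk by a multiple of $T^{-\beta/(2\beta+2)}$, where $T$ is the observation horizon and $\beta$ is the smoothness of $G$ near $x_0$. (The journal version is \cite{G16}; our references to numbered statements, and our comments on them, concern the preprint \cite{G15}.) Nearly all of the proof is devoted to the error of an empirical covariance. The joint moment generating function of the sample is found by recursion, the mixed moments of orders three and four are extracted by Fa\`a di Bruno's formula, and the mean squared error is expanded into double, triple and quadruple sums.

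The closest later work is that of Goldenshluger and Jacobovic \cite{GJ}. For more general particle counts they derive the generating function by sorting particles according to when they are seen, obtain mixed moments again by Fa\`a di Bruno's formula, and bound the error of the empirical covariance under continuous observation. Sauri and Veraart \cite{SV} treat the queue as a trawl process. Under different assumptions they prove central limit theorems, with normalization $\sqrt T$, for a first--difference estimator of $R'$.

Our goal is to prove the theorem of \cite{G15} without the moment calculus. Suppose that one more customer is added, and that he is present at a fraction $w$ of the sampling instants. He changes the empirical mean by $w$. He changes an empirical covariance by at most a multiple of $(1+\sqrt\rho)w$ in mean square, where $\rho$ is the mean queue length. The Poincar\'e inequality for Poisson variables converts this comparison into
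\[
\hbox{error of the empirical covariance}\;\leq\;(1+5\sqrt\rho)\times\hbox{error of the empirical mean},
\]
and the error of the empirical mean is elementary. The Poincar\'e inequality is classical, but we have not found this use of it in the literature on the problem. The bias is treated in the usual way, as in \cite{G15}.

Our statement differs from the printed one in one respect: it carries a factor that is at most $\sqrt2$ for all large $T$. Without this factor the inequality is false for coarse sampling; see Remark~\ref{rem:upper} and Proposition~\ref{prop:sharp}.

The second principal result of \cite{G15} is a minimax lower bound for estimating the derivative of the covariance function of a Gaussian process. It is proved there through a series of estimates for Toeplitz matrices, under two conditions linking the horizon to the sampling interval. We derive it from Bessel's inequality, and need neither condition.

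Section~\ref{sec:problem} fixes the setting, and Section~\ref{sec:queue} states the bound for empirical covariances. The estimator and the main theorem are in Section~\ref{sec:estimator}. Section~\ref{sec:gauss}, which is independent of the preceding ones, concerns the Gaussian problem. All proofs are collected in Section~\ref{sec:proofs}.

\section{Problem formulation}\label{sec:problem}
The arrival epochs $\{\tau_j,j\in\bZ\}$ form a Poisson process on $\bR$ with known intensity $\lambda>0$. The service times $\{\sigma_j,j\in\bZ\}$ are independent copies of a positive random variable $\sigma$ with distribution $G$, and they are independent of the arrivals. The queue length at time $t$ is
\[
X(t)=\sum_{j\in\bZ}{\bf 1}(\tau_j\leq t<\tau_j+\sigma_j).
\]
We observe $X=(X_1,\ldots,X_n)$, where $X_i=X(t_i)$, $t_i=i\delta$ and $T=n\delta$. For a random variable $\xi$ write $\|\xi\|=(\rE\xi^2)^{1/2}$. The maximal risk of an estimator $\hat G(x_0)$ over a class $\sG$ of distributions is
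\[
\cR_{x_0}[\hat G;\sG]=\sup_{G\in\sG}\|\hat G(x_0)-G(x_0)\|.
\]

\section{Queue--length process}\label{sec:queue}
Assume that $\rE\sigma^2<\infty$, and put
\begin{equation}\label{eq:R}
R(t)=\lambda\int_{|t|}^\infty[1-G(x)]\rd x,\qquad R_k=R(k\delta),\qquad \rho=R(0)=\lambda\rE\sigma .
\end{equation}
The {\em pattern} of a customer is the vector $e\in\{0,1\}^n$ with $e_i=1$ exactly when he is present at time $t_i$. For $e\neq0$ let $Z_e$ count the customers with pattern $e$. The pairs $(\tau_j,\sigma_j)$ form a Poisson process with mean measure $\lambda\,\rd\tau\,G(\rd\sigma)$ \cite[Section~5.2]{Kingman}, and different patterns correspond to disjoint sets of pairs. Hence the $Z_e$ are independent Poisson variables; call their means $\nu_e$. We have
\begin{equation}\label{eq:patterns}
X=\sum_eZ_e\,e,\qquad
\var\Big(\sum_ic_iX_i\Big)=\sum_e\nu_e\Big(\sum_ic_ie_i\Big)^2,\quad c\in\bR^n.
\end{equation}
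For $i\leq j$, the covariance $\cov(X_i,X_j)=\sum_e\nu_ee_ie_j$ is the mean number of customers present at both $t_i$ and $t_j$. Thus
\[
\cov(X_i,X_j)=\lambda\int_{-\infty}^{t_i}[1-G(t_j-\tau)]\rd\tau=R_{j-i},\qquad \rE X_i=\var X_i=\rho .
\]
These facts are well known; cf.\ \cite[Section~2]{GJ}. So is the following Poincar\'e inequality, for which see Chen \cite{Chen}, Wu \cite{Wu}, and Last and Penrose \cite[(1.8)]{LP}. We recall its short proof in Section~\ref{sec:poincare}.

\begin{lemma}\label{lem:poincare}
For every polynomial $F$ on $\bR^n$,
\[
\var F(X)\leq\sum_e\nu_e\,\|F(X+e)-F(X)\|^2 .
\]
\end{lemma}

For $k=0,\ldots,n-1$ define, as in \cite{G15},
\[
\hat\rho_k=\tfrac1{n-k}\sum_{i=1}^{n-k}X_i,\qquad
\hat R_k=\tfrac1{n-k}\sum_{i=1}^{n-k}(X_i-\hat\rho_k)(X_{i+k}-\hat\rho_k).
\]
The next statement is all we need to know about the randomness of $\hat R_k$. It takes the place of Propositions~1(iii) and~2 and Lemma~2 of \cite{G15}.

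\begin{proposition}\label{prop:cov}
With $v_k=\var\hat\rho_k$ one has
\[
\|\hat R_k-R_k\|\leq(1+5\sqrt\rho)\sqrt{v_k},\qquad
v_k\leq\frac{\lambda(\delta\,\rE\sigma+\rE\sigma^2)}{T-k\delta}.
\]
\end{proposition}

\section{Estimation of service time distribution}\label{sec:estimator}
\subsection{Estimator construction}
We recall the estimator of \cite{G15}. Fix an integer $\ell\geq1$ and a window width $h$ with $\frac12(\ell+2)\delta\leq h\leq x_0$ and $x_0+h<T$. The window is $D=[x_0-h,x_0+h]$, except that it is shifted to $D=[T-\delta-2h,T-\delta]$ when $x_0+h>T-\delta$. In both cases $x_0\in D\subset(-\delta,T)$. Let $M=\{k\geq1:k\delta\in D\}$. Let $\{a_k,k\in M\}$ minimize $\sum_ka_k^2$ among all weights satisfying
\begin{equation}\label{eq:reproduce}
\sum_{k\in M}a_k\,p(k\delta)=p'(x_0)\quad\hbox{for all polynomials $p$ of degree at most $\ell$}.
\end{equation}
The estimator is
\[
\hat G_h(x_0)=1+\tfrac1\lambda\sum_{k\in M}a_k\hat R_k .
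\]

\subsection{Upper bound on the maximal risk}
Below $\lfloor\beta\rfloor$ is the largest integer strictly smaller than $\beta$.

\begin{definition}
Let $\beta,L,K>0$, and let $I$ be a closed interval. A service time distribution $G$ belongs to $\sG_\beta(L,I,K)$ if $\rE\sigma^2\leq K$, $G$ has $\lfloor\beta\rfloor$ continuous derivatives on $I$, and
\[
|G^{(\lfloor\beta\rfloor)}(x)-G^{(\lfloor\beta\rfloor)}(y)|\leq L|x-y|^{\beta-\lfloor\beta\rfloor},\qquad x,y\in I.
\]
\end{definition}

\begin{theorem}\label{th:upper}
Let $I=[x_0-d,x_0+d]\subset[0,(1-\kappa)T]$ with $\kappa\in(0,1)$, and let $\ell\geq\lfloor\beta\rfloor+1$. Put
\[
V=\frac{K(\sqrt K\vee1)}{\kappa T}\big(1+\tfrac1\lambda\big),\qquad h_*=(V/L^2)^{1/(2\beta+2)} .
\]
If
\begin{equation}\label{eq:range}
\tfrac12(\ell+2)\delta\leq h_*\leq d,
\end{equation}
then
\begin{equation}\label{eq:upper}
\cR_{x_0}[\hat G_{h_*};\sG_\beta(L,I,K)]\leq C\Big(1+\frac{\delta}{\sqrt K}\Big)^{1/2}L^{1/(\beta+1)}\,V^{\beta/(2\beta+2)},
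\end{equation}
where $C$ depends only on $\ell$.
\end{theorem}

\begin{remark}\label{rem:upper}\mbox{}
\begin{itemize}
\item[{\rm(i)}] The estimator, the class and the hypotheses are those of \cite[Theorem~1]{G15}. Condition (\ref{eq:range}) is the two--sided condition on $T$ imposed there, rewritten in terms of $h_*$.
\item[{\rm(ii)}] The bound printed in \cite{G15} is (\ref{eq:upper}) without the factor $(1+\delta/\sqrt K)^{1/2}$. Theorem~\ref{th:upper} gives that bound, with a constant depending only on $\ell$, whenever $\delta\leq\sqrt K$. Since $\delta\leq h_*\to0$ as $T\to\infty$, this covers every admissible $\delta$ once $T$ is large. The last step of the proof in \cite{G15} is likewise carried out for large $T$.
\item[{\rm(iii)}] The factor comes from the correlation at lag zero, which is left out of the sum in \cite[Lemma~2]{G15}. By the next statement, it can be neither dropped nor reduced in order.
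\end{itemize}
\end{remark}

\begin{proposition}\label{prop:sharp}
Let $\lambda=K=\beta=\ell=1$ and $\kappa=\frac12$. For every $\delta>2$ and all large $n$ there are $x_0$, $d$ and $L$ that satisfy the hypotheses of Theorem~\ref{th:upper} and for which
\[
\cR_{x_0}[\hat G_{h_*};\sG_1(L,I,1)]\geq\tfrac12\sqrt\delta\;L^{1/2}V^{1/4}.
\]
\end{proposition}

\section{Estimation of covariance function derivative}\label{sec:gauss}
In this section $X(t)$ is a centered stationary Gaussian process with covariance function $\gamma$. It is observed at $t_i=i\delta$, $i=1,\ldots,n$, with $T=n\delta$, and the target is $\gamma'(x_0)$.

\begin{definition}
Let $I=[x_0-d,x_0+d]\subset(0,\infty)$ and $r=\lfloor\beta\rfloor+1$. A covariance function $\gamma$ belongs to $\sC_\beta(L,I,K)$ if $\int|\gamma|\leq K$, $\gamma$ has $r$ continuous derivatives on $I$, and
\[
|\gamma^{(r)}(x)-\gamma^{(r)}(y)|\leq L|x-y|^{\beta+1-r},\qquad x,y\in I.
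\]
\end{definition}

\begin{theorem}\label{th:lower}
For all $n\geq1$ and $\delta>0$, and for every estimator $\hat\theta$,
\[
\sup_{\gamma\in\sC_\beta(L,I,K)}\|\hat\theta-\gamma'(x_0)\|\geq
\frac{1}{216}\,L^{1/(\beta+1)}\Big[\frac{K^2}{x_0(T+x_0)}\Big]^{\beta/(2\beta+2)}.
\]
\end{theorem}

\begin{remark}\mbox{}
\begin{itemize}
\item[{\rm(i)}] Letting $T\to\infty$ gives \cite[Theorem~4]{G15} without its conditions $T\geq C_1\delta^{-2}$ and $L^2T\leq C_2\delta^{-2\beta-2}$.
\item[{\rm(ii)}] We keep the plan of \cite{G15}: test a spectral density with a peak at a high frequency against a multiplicative perturbation of it. The simplification comes from making both factors compactly supported in time.
\item[{\rm(iii)}] The theorem concerns the Gaussian model only. We make no claim that the rate in Theorem~\ref{th:upper} is optimal for the queue.
\end{itemize}
\end{remark}

\section{Proofs}\label{sec:proofs}
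\subsection{Proof of Lemma~\ref{lem:poincare}}\label{sec:poincare}
The argument is standard; cf.\ \cite{Cac}. Let $Z$ be Poisson with mean $\nu$, let $\pi_i=\rP(Z=i)$, and let $f$ be a polynomial. By the Cauchy--Schwarz inequality,
\[
\var f(Z)=\sum_{i<j}\pi_i\pi_j[f(j)-f(i)]^2\leq\sum_{r\geq0}[f(r+1)-f(r)]^2\sum_{i\leq r<j}(j-i)\pi_i\pi_j .
\]
Since $j\pi_j=\nu\pi_{j-1}$, the inner sum equals
\[
\nu\big[\rP(Z\leq r)\rP(Z\geq r)-\rP(Z<r)\rP(Z>r)\big]=\nu\pi_r .
\]
Hence $\var f(Z)\leq\nu\|f(Z+1)-f(Z)\|^2$.

The Efron--Stein inequality \cite[Theorem~3.1]{BLM} states that the variance of a square integrable function of finitely many independent variables is at most the sum, over these variables, of the expected variance in one of them with the others held fixed. Apply it to $F(\sum_eZ_ee)$, and note that raising $Z_e$ by one turns $X$ into $X+e$.
\epr

\subsection{Proof of Proposition~\ref{prop:cov}}
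Let $N=n-k$. For $x,y\in\bR^n$ put $\bar x=\frac1N\sum_{i=1}^Nx_i$, $\tilde y=\frac1N\sum_{i=1}^Ny_{i+k}$, and
\[
B(x,y)=\tfrac1N\sum_{i=1}^Nx_iy_{i+k}-\bar x\tilde y
=\tfrac1N\sum_{i=1}^N(x_i-\bar x)y_{i+k}
=\tfrac1N\sum_{i=1}^Nx_i(y_{i+k}-\tilde y).
\]
The form $B$ is bilinear, and it vanishes if either argument is a constant vector. Thus $\hat R_k=B(X,X)=B(Y,Y)$, where $Y_i=X_i-\rho$ and $\|Y_i\|=\sqrt\rho$. By stationarity and (\ref{eq:patterns}),
\begin{equation}\label{eq:v}
v_k=\|\bar Y\|^2=\|\tilde Y\|^2=\sum_e\nu_e\bar e^{\,2}=\sum_e\nu_e\tilde e^{\,2}.
\end{equation}

An extra customer with pattern $e$ changes $\hat R_k$ by $B(e,Y)+B(Y,e)+B(e,e)$. By the triangle inequality,
\[
\|B(e,Y)\|\leq\tfrac{\sqrt\rho}N\sum_{i=1}^N|e_i-\bar e|\leq2\sqrt\rho\,\bar e,
\qquad\hbox{and likewise}\quad\|B(Y,e)\|\leq2\sqrt\rho\,\tilde e .
\]
Also $|B(e,e)|\leq\bar e$, because $B(e,e)$ is a difference of two numbers in $[0,\bar e]$. Lemma~\ref{lem:poincare}, Minkowski's inequality and (\ref{eq:v}) give
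\[
(\var\hat R_k)^{1/2}\leq\Big\{\sum_e\nu_e\big[(1+2\sqrt\rho)\bar e+2\sqrt\rho\,\tilde e\big]^2\Big\}^{1/2}\leq(1+4\sqrt\rho)\sqrt{v_k}.
\]
Moreover, $|\rE\hat R_k-R_k|=|\rE\,\bar Y\tilde Y|\leq\|\bar Y\|\,\|\tilde Y\|\leq\sqrt{v_k}\sqrt\rho$. Adding the two bounds proves the first inequality.

For the second, $R$ is non--negative and non--increasing on $[0,\infty)$, so
\[
Nv_k\leq\rho+2\sum_{j\geq1}R_j\leq\rho+\tfrac2\delta\int_0^\infty R(t)\rd t=\lambda\rE\sigma+\tfrac\lambda\delta\rE\sigma^2 .
\]
It remains to use $N\delta=T-k\delta$.
\epr

\subsection{Proof of Theorem~\ref{th:upper}}
We need a standard property of local polynomial weights [cf.\ \cite[Section~1.6]{Tsy}], and include its proof.

\begin{lemma}\label{lem:weights}
The weights $a_k$ exist, and $\sum_{k\in M}|a_k|\leq C_0/h$, where $C_0$ depends only on $\ell$.
\end{lemma}
\pr
Let $[\,\cdot\,]$ denote the integer part. The set $M$ consists of $m\geq[2h/\delta]-1\geq\ell+1$ consecutive integers; in particular $2h/\delta<m+2\leq2m$. Put $q=[m/(\ell+1)]$, so that $q\geq m/(2\ell+2)$ and $q\delta\geq h/(2\ell+2)$.

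Split the first $q(\ell+1)$ elements of $M$ into $q$ arithmetic progressions with step $q$. For each progression, differentiating the Lagrange interpolation formula at $x_0$ gives $\ell+1$ weights that satisfy (\ref{eq:reproduce}). They are bounded in modulus by $\ell(2h)^{\ell-1}(q\delta)^{-\ell}\leq c/h$, with $c=c(\ell)$. Averaging over the progressions gives weights $w_k$ that satisfy (\ref{eq:reproduce}) and $|w_k|\leq c/(qh)$. By minimality,
\[
\sum|a_k|\leq\Big(m\sum a_k^2\Big)^{1/2}\leq\Big(m\sum w_k^2\Big)^{1/2}\leq\frac{mc}{qh}\leq\frac{(2\ell+2)c}{h}.
\]
\epr

Now let $G\in\sG_\beta(L,I,K)$, $h=h_*$ and $S^2=(1+\delta/\sqrt K)V$. Note that $\rE\sigma\leq\sqrt K$. Write
\[
\hat G_h(x_0)-G(x_0)=\tfrac1\lambda\sum_{k\in M}a_k(\hat R_k-R_k)+b,\qquad
b=\tfrac1\lambda\sum_{k\in M}a_kR_k+1-G(x_0).
\]

1$^0$. {\em Stochastic error.} Every $k\in M$ satisfies $k\delta\leq x_0+h\leq(1-\kappa)T$. Since $(1+5\sqrt\rho)^2\leq26(1+\rho)$, Proposition~\ref{prop:cov} gives
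\[
\tfrac1{\lambda^2}\|\hat R_k-R_k\|^2\leq26\big(\tfrac1\lambda+\sqrt K\big)\frac{\delta\sqrt K+K}{\kappa T}\leq26S^2 .
\]
By the triangle inequality and Lemma~\ref{lem:weights}, the stochastic term has norm at most $6C_0S/h$.

\medskip
2$^0$. {\em Bias.} Suppose first that the window is not shifted, so that $D\subset I$. Let $Q$ be the Taylor polynomial of $G$ at $x_0$ of degree $\lfloor\beta\rfloor$; then $|G-Q|\leq Lh^\beta$ on $D$. The polynomial
\[
p(x)=R(x_0)-\lambda\int_{x_0}^x[1-Q(y)]\rd y
\]
has degree at most $\ell$, and $p'(x_0)=-\lambda[1-G(x_0)]$. By (\ref{eq:R}), $|R-p|\leq\lambda Lh^{\beta+1}$ on $D$. Therefore (\ref{eq:reproduce}) gives
\[
|b|=\tfrac1\lambda\Big|\sum_{k\in M}a_k[R_k-p(k\delta)]\Big|\leq C_0Lh^\beta .
\]
The window is shifted only if $\kappa T<\delta$. Then $S\geq\sqrt K$, and the crude bounds $0\leq R_k\leq\lambda\sqrt K$ and $1-G(x_0)\leq\sqrt K/x_0\leq\sqrt K/h$ give $|b|\leq(C_0+1)S/h$.

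\medskip
In both cases the risk is at most $C_0Lh^\beta+(7C_0+1)S/h$. Since
\[
Lh_*^\beta=\sqrt V/h_*=L^{1/(\beta+1)}V^{\beta/(2\beta+2)},
\]
this is (\ref{eq:upper}) with $C=8C_0+1$.
\epr

\subsection{Proof of Proposition~\ref{prop:sharp}}
Take $\sigma\equiv1$, $x_0=2\delta$, $d=3\delta/2$, $n\geq7$ and $L=\sqrt V/d^2$, where $V=4/T$. Then $h_*=d$, and the hypotheses of Theorem~\ref{th:upper} hold. As $G=1$ on $I$, we have $G\in\sG_1(L,I,1)$. Here $M=\{1,2,3\}$ and $a_k=(k-2)/(2\delta)$, so that
\[
\hat G_{h_*}(x_0)-G(x_0)=(\hat R_3-\hat R_1)/(2\delta).
\]
The $X_i$ are independent Poisson variables with mean one. Hence the products $Y_iY_{i+k}$, $k\in\{1,3\}$, are orthonormal, and $\|\bar Y\tilde Y\|\leq(\rE\bar Y^4)^{1/2}=O(1/n)$. It follows that $n\|\hat R_3-\hat R_1\|^2\to2$, and the risk at $G$ is asymptotic to $(2\delta T)^{-1/2}$. On the other hand, $L^{1/2}V^{1/4}=4/(3\delta\sqrt T)$. The ratio of the two tends to $3\sqrt{\delta/32}>\frac12\sqrt\delta$.
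\epr

\subsection{Proof of Theorem~\ref{th:lower}}
We use Le Cam's two--point method \cite[Chapter~2]{Tsy}. A hat on a function denotes its Fourier transform.

\medskip
1$^0$. {\em The two hypotheses.} Put
\[
\eta=\frac{x_0-d}2,\qquad \epsilon=\frac1{4\sqrt{x_0(T+x_0)}},\qquad \omega=\Big(\frac L{\epsilon K}\Big)^{1/(\beta+1)},
\]
and define the even functions
\[
\varphi(t)=\tfrac1\eta\sqrt{\tfrac K2}\,\cos(\omega t)\,{\bf 1}(|t|\leq\tfrac\eta2),\qquad
u(t)=\epsilon\sin\big(\omega(|t|-x_0)\big)\,{\bf 1}(|t|\leq2x_0).
\]
Let $\gamma_0=\varphi*\varphi$ and $\gamma_1=\gamma_0+\gamma_0*u$. Since $\int|u|\leq4x_0\epsilon\leq1$, the transforms $\widehat\varphi^{\,2}$ and $\widehat\varphi^{\,2}(1+\widehat u)$ are non--negative and integrable. Thus $\gamma_0$ and $\gamma_1$ are covariance functions, and $\int|\gamma_j|\leq2(\int|\varphi|)^2\leq K$ for $j=0,1$. Because $-\frac13\leq\frac{\sin x}x\leq1$,
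\[
f:=\widehat\gamma_0(\omega)=\frac K8\Big(1+\frac{\sin\omega\eta}{\omega\eta}\Big)^2\in\Big[\frac K{18},\frac K2\Big].
\]
The function $\gamma_0$ is even and supported in $[-\eta,\eta]$, so it vanishes on $I$. If $t\in I$ and $|s|\leq\eta$, then $0<t-s<2x_0$. Hence
\[
\gamma_1(t)=\epsilon\int\gamma_0(s)\sin\big(\omega(t-s-x_0)\big)\rd s=\epsilon f\sin\big(\omega(t-x_0)\big),\qquad t\in I.
\]
For $x,y\in I$ this gives
\[
|\gamma_1^{(r)}(x)-\gamma_1^{(r)}(y)|\leq\epsilon f\omega^r\min(2,\omega|x-y|)\leq\epsilon K\omega^{\beta+1}|x-y|^{\beta+1-r}=L|x-y|^{\beta+1-r}.
\]
So both functions belong to $\sC_\beta(L,I,K)$, and
\begin{equation}\label{eq:Delta}
\Delta:=\gamma_1'(x_0)-\gamma_0'(x_0)=\epsilon f\omega\geq\tfrac1{18}L^{1/(\beta+1)}(\epsilon K)^{\beta/(\beta+1)}.
\end{equation}

2$^0$. {\em The Kullback--Leibler divergence.} The translates $\varphi_i=\varphi(\cdot-t_i)$ are supported in $J=[-\eta/2,T+\eta/2]$. They are linearly independent, since their supports have distinct left endpoints. We have
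\[
\gamma_0(t_i-t_j)=\int\varphi_i\varphi_j,\qquad
(\gamma_0*u)(t_i-t_j)=\iint\varphi_i(s)u(s-t)\varphi_j(t)\,\rd s\,\rd t .
\]
Orthonormalize $\varphi_1,\ldots,\varphi_n$ to $\psi_1,\ldots,\psi_n$, and apply the same invertible linear map to the observations. Their covariance matrix becomes $I_n$ under $\gamma_0$ and $I_n+U$ under $\gamma_1$, where $U_{ij}=\iint\psi_i(s)u(s-t)\psi_j(t)\,\rd s\,\rd t$. By Bessel's inequality on $J\times J$, the eigenvalues $\mu_i$ of the symmetric matrix $U$ satisfy
\[
\sum_i\mu_i^2=\sum_{i,j}U_{ij}^2\leq\iint_{J\times J}u^2(s-t)\,\rd s\,\rd t\leq(T+x_0)\,4x_0\epsilon^2=\tfrac14 .
\]
In particular $|\mu_i|\leq\frac12$. The divergence of ${\cal N}(0,I_n+U)$ from ${\cal N}(0,I_n)$ is therefore
\[
\tfrac12\sum_i[\mu_i-\log(1+\mu_i)]\leq\tfrac12\sum_i\mu_i^2\leq\tfrac18 .
\]

3$^0$. {\em Completion of the proof.} Let $p_0$ and $p_1$ be the densities of the observations under the two hypotheses. Pinsker's inequality bounds the total variation distance by the square root of half the divergence, so $\int\min(p_0,p_1)\geq\frac34$. For any $\hat\theta$,
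\[
\sum_{j=0,1}\int[\hat\theta-\gamma_j'(x_0)]^2p_j\geq\frac{\Delta^2}2\int\min(p_0,p_1)\geq\frac{3\Delta^2}8 .
\]
Thus one of the two risks is at least $\Delta/3$. The theorem follows from (\ref{eq:Delta}), the definition of $\epsilon$, and $4^{\beta/(\beta+1)}\leq4$.
\epr

\end{document}
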